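# Fourier–Mukai partners of non-Kähler threefolds with different Hodge numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that derived equivalent compact complex manifolds need not have the same Hodge or Betti numbers. A principal torus bundle over an elliptic K3 surface with irreducible fibers, whose Chern classes are orthogonal to the fiber and the section, is shown to be a Fourier–Mukai partner of a K3 fibration over the dual torus. In particular, there is a simply connected threefold with trivial canonical bundle whose partner has fundamental group $\mathbb Z^2$. We then determine, in every dimension, which Hodge numbers and which linear combinations of Betti numbers are derived invariants. The construction has a parallel in Ward's mirror of the Hopf surface, in which a Chern class appears as monodromy. The examples are not Kähler.

## 1. Introduction

Let $S\to\mathbb P^1$ be an elliptic K3 surface with irreducible fibers, a zero section $\sigma$, and two further sections $s_1,s_2$. Fix a lattice $\Lambda\subset\mathbb C$ with basis $\lambda_1,\lambda_2$. These data define two compact threefolds. The sections act on $S$ by translation, and we may form
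$$X=(S\times\mathbb C)\big/\big((x,z)\sim(x+s_k,\,z+\lambda_k)\big).$$
They also define line bundles $L_k$ which restrict to $\mathcal O(s_k-\sigma)$ on fibers and are trivial on $\sigma$. Letting $w\in\mathbb C$ act by $(e^{w\lambda_1},e^{w\lambda_2})$, we may form
$$Y=(L_1^\times\times_S L_2^\times)/\mathbb C.$$
The first threefold is a K3 bundle over an elliptic curve, with $\pi_1(X)=\mathbb Z^2$. The second is an elliptic bundle over a K3 surface, and is simply connected for suitable $s_1,s_2$. We will show that their derived categories are nevertheless equivalent.

This pair has a parallel in Ward's mirror symmetry for Hopf surfaces [W]. The Hopf surface is a principal elliptic bundle over $\mathbb P^1$. Its mirror records the Chern class in a boundary condition which rotates as one travels around the dual fiber. Thus the twisting which makes the surface non-Kähler is exchanged for monodromy. Over an elliptic K3 surface, the corresponding monodromy can be realized by automorphisms of a complex manifold, and this produces $X$.

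All manifolds below are connected. We write $D(X)$ for the bounded derived category of $\mathcal O_X$-modules with coherent cohomology.

**Definition.** Compact complex manifolds $X$ and $Y$ are *derived equivalent* if there is a kernel in $D(X\times Y)$ which is invertible under convolution.

Such a kernel gives an equivalence $D(Y)\simeq D(X)$. A well-known conjecture, usually attributed to Kontsevich and implied by Orlov's conjecture on motives [O], predicts that derived equivalent complex projective manifolds have equal Hodge numbers. We answer the same question in the analytic category.

**Question.** Which Hodge and Betti numbers of compact complex manifolds are derived invariants?

Our first theorem supplies the equivalences.

**Theorem 1.1.** *Let $S$ be an elliptic K3 surface with a section and with integral fibers. Let $A$ be a complex torus, and let $Y\to S$ be a holomorphic principal $\operatorname{Pic}^0(A)$-bundle whose Chern classes vanish on the fiber and the section. Then $Y$ is derived equivalent to a manifold $X$ admitting a holomorphic submersion $X\to A$ with K3 fibers.*

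**Theorem 1.2.** *There are derived equivalent compact complex threefolds $X$ and $Y$, with trivial canonical bundles, having the following invariants.*

| | $\pi_1$ | $h^{1,0}$ | $h^{0,1}$ | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|---|
| $X$ | $\mathbb Z^2$ | 1 | 1 | 2 | 20 | 38 |
| $Y$ | trivial | 0 | 0 | 0 | 20 | 42 |

Dimension three is the smallest in which the numbers can differ. More precisely:

**Theorem 1.3.** *Consider compact complex manifolds of dimension $n$.*

*(a) The Hodge number $h^{p,q}$, where $0\le p,q\le n$, is a derived invariant if and only if $n\le2$, or $p,q\in\{0,n\}$, or $n=3$ and $p=q$.*

*(b) A linear combination of Betti numbers is a derived invariant if and only if, modulo Poincaré duality, it is a combination of $b_0$, $\sum b_{2k}$ and $\sum b_{2k+1}$.*

These theorems contrast with the projective case. Popa and Schnell [PS] proved that $h^{1,0}$ is a derived invariant of complex projective manifolds, and deduced that all Hodge numbers of projective threefolds are. Schnell [S] showed that a simply connected projective threefold can have a partner with nontrivial finite fundamental group. Addington and Bragg [AB] found partners with different Hodge numbers in characteristic 3, and Petrov's appendix to their paper treats every positive characteristic. We know of no earlier example among compact complex manifolds.

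The constructions closest to ours are *twisted* dualities. Brînzănescu, Halanay and Trautmann [BHT] relate a principal elliptic bundle to a gerbe on a product. Donagi and Pantev [DP] and Ben-Bassat [B] exchange torsors and gerbes on more general torus fibrations. Abouzaid [A] describes a mirror-symmetric instance for Kodaira surfaces, found with Auroux, Katzarkov and Orlov. Informally, Theorem 1.1 composes two such dualities along different fibrations, so that the gerbe created by the first is removed by the second. Our proof is direct and does not use twisted sheaves. The threefolds $Y$ themselves are familiar from work of Goldstein–Prokushkin [GP] and Fu–Yau [FY].

### 1.1. Scope

The fibers of $Y\to S$ in our examples are null-homologous, so $Y$ is not Kähler. We do not settle the conjecture for projective or Kähler manifolds. Our results show that a proof of it must use more than the formal properties of integral transforms and Riemann–Roch, all of which hold in our setting.

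### 1.2. Organization

Section 2 constructs the two classes of manifolds. Section 3 explains the mirror heuristics, on which no proof depends. Section 4 introduces a family of theta groups, and Section 5 uses it to build the kernel. Theorem 1.1 is proved in Section 6. Section 7 contains the examples and the proofs of Theorems 1.2 and 1.3.

## 2. The manifolds $Y(c)$ and $X(c)$

### 2.1. Elliptic K3 surfaces

Let $\pi:S\to B=\mathbb P^1$ be an elliptic K3 surface with section $\sigma$, fiber class $f$, and integral fibers $S_t$. Such a surface is projective. Put
$$M=\langle f,\sigma\rangle^\perp\subset H^2(S,\mathbb Z).$$
The smooth locus $G\subset S$ of $\pi$ is a family of commutative groups over $B$, identified with $\operatorname{Pic}^0(S/B)$ by $a\mapsto\mathcal O(a-\sigma)$. The group law extends to an action of $G$ on $S$ [DR, II.2.7], which we write additively.

Let $\mathcal H=R^1\pi_*\mathbb Z$ and $\mathcal L=R^1\pi_*\mathcal O_S$. Then $\mathcal L$ is the Lie algebra bundle of $G$, and $\mathcal H$ is the kernel of the exponential map from local sections of $\mathcal L$ to local sections of $G$. The Leray spectral sequence gives
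$$H^1(B,\mathcal H)=f^\perp/\mathbb Zf\cong M,\qquad H^1(B,\mathcal L)=H^2(S,\mathcal O_S).$$
The inclusion $\mathcal H\to\mathcal L$ induces the map taking a class to its $(0,2)$ part.

### 2.2. Principal bundles

Write $A=V/\Lambda$ with $\dim V=r$. Embedding $V^*$ in $\operatorname{Hom}(\Lambda,\mathbb C^*)$ by $w\mapsto e^w$, we have
$$\hat A:=\operatorname{Pic}^0(A)=\operatorname{Hom}(\Lambda,\mathbb C^*)/V^*.$$
Thus $\pi_1(\hat A)=\operatorname{Hom}(\Lambda,\mathbb Z)$ and $\operatorname{Lie}\hat A=\operatorname{Hom}(\Lambda,\mathbb C)/V^*$. The Chern class of a principal $\hat A$-bundle over $S$ is a homomorphism $c:\Lambda\to H^2(S,\mathbb Z)$.

Since $H^1(S,\mathcal O_S)=0$, the exponential sequence of $\hat A$ shows that a holomorphic principal bundle is determined by $c$. It also shows that $c$ occurs exactly when $\lambda\mapsto c(\lambda)^{0,2}$ extends to a complex linear map
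$$v:V\to H^2(S,\mathcal O_S).$$

**Definition 2.1.** We call $c$ *admissible* if it satisfies this condition and takes values in $M$. The corresponding bundle is denoted $p:Y(c)\to S$.

These are the bundles of Theorem 1.1. When $r=1$, write $c(\lambda)=\lambda\bar\omega+\bar\lambda\omega$ with $\omega\in H^2(S,\mathbb C)$. The linearity condition then says $\omega^{0,2}=0$. The following is standard; compare [Hö].

**Proposition 2.2.** *The manifold $Y=Y(c)$ has trivial canonical bundle, and $\pi_1(Y)$ is the cokernel of the map $H_2(S,\mathbb Z)\to\operatorname{Hom}(\Lambda,\mathbb Z)$ defined by $c$. If $r=1$, then*
$$h^{1,0}(Y)=\begin{cases}1&\omega^{1,1}=0,\\0&\omega^{1,1}\ne0,\end{cases}\qquad h^{0,1}(Y)=\begin{cases}1&\omega^{2,0}=0,\\0&\omega^{2,0}\ne0.\end{cases}$$

*Proof.* The vertical tangent bundle is trivial, so $K_Y=p^*K_S$. The homotopy sequence gives $\pi_1(Y)$.

For $r=1$, choose a connection form $\theta$ of type $(1,0)$. After scaling, its curvature represents $\omega$. Since $H^0(S,\Omega^1_S)=H^1(S,\mathcal O_S)=0$, the relative cotangent sequence and the Leray sequence give
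$$0\to H^0(Y,\Omega_Y^1)\to\mathbb C\theta\to H^1(S,\Omega_S^1),$$
$$0\to H^1(Y,\mathcal O_Y)\to\mathbb C\bar\theta\to H^2(S,\mathcal O_S).$$
The last maps send $\theta$ to $[\bar\partial\theta]=\omega^{1,1}$ and $\bar\theta$ to $[\bar\partial\bar\theta]=\overline{\omega^{2,0}}$. ∎

### 2.3. Constructing $X(c)$

Fix an admissible $c$. On a sufficiently fine open cover $\{U_i\}$ of $B$, represent $c$ and $v$ by Čech cocycles
$$h_{ij}\in\operatorname{Hom}(\Lambda,\mathcal H(U_{ij})),\qquad v_{ij}\in\operatorname{Hom}_{\mathbb C}(V,\mathcal L(U_{ij})).$$
On $\Lambda$ they define the same class with coefficients in $\mathcal L$. Hence there are $b_i\in\operatorname{Hom}(\Lambda,\mathcal L(U_i))$ such that
$$v_{ij}(\lambda)-h_{ij}(\lambda)=b_i(\lambda)-b_j(\lambda).\tag{1}$$
Put $\rho_i(\lambda)=\exp b_i(\lambda)$, a section of $G$ over $U_i$. Then
$$\rho_i(\lambda)-\rho_j(\lambda)=\exp v_{ij}(\lambda).\tag{2}$$

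Let $S_i=\pi^{-1}(U_i)$, and define
$$X_i=(S_i\times V)/\Lambda,\qquad \lambda\cdot(x,z)=(x+\rho_i(\lambda),\,z+\lambda).$$
Over $U_{ij}$, glue $X_j$ to $X_i$ by
$$(x,z)\longmapsto(x+\exp v_{ij}(z),\,z).\tag{3}$$
These maps are $\Lambda$-equivariant by (2), and they satisfy the cocycle condition because the $v_{ij}$ do. Each $X_i$ is proper over $U_i$, so we obtain a compact complex manifold $X=X(c)$. It comes with maps to $B$ and to $A$. We denote the fibers of the first by $X_t$, and the second map by $q$.

**Proposition 2.3.** *The map $q$ is a submersion with K3 fibers. The canonical bundle of $X$ is trivial, $\pi_1(X)=\Lambda$, and $h^{1,0}(X)=h^{0,1}(X)=r$.*

*Proof.* The charts show that $q$ is a submersion. Its fiber over $0$ is $S$, since (3) is the identity at $z=0$. All fibers are therefore deformations of $S$, and $\pi_1(X)=\pi_1(A)$.

Translation by a local holomorphic section of $G$ preserves the holomorphic two-form $\Omega$ of $S$. Hence $\Omega\wedge dz_1\wedge\dots\wedge dz_r$ is preserved by $\Lambda$ and by (3). Finally, the fibers of $q$ have $h^{1,0}=h^{0,1}=0$, so these two numbers are the same for $X$ as for $A$. ∎

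**Remark 2.4.** If $v=0$, we may take $v_{ij}=0$. The $\rho_i(\lambda)$ then glue to global sections, and $X$ is the quotient described in the introduction. Otherwise the fibers of $q$ run through Tate–Shafarevich twists of $S$.

## 3. Mirror heuristics

The Hopf surface is obtained by gluing two copies of $\mathbb C\times E$ along $\mathbb C^*\times E$, using the twist $(z,x)\mapsto(z,zx)$. In [W], both this surface and $\mathbb P^1\times E$ have a mirror with underlying space $T^*S^1\times T^2$. Let $\phi_t$ be the angular coordinate on $T^*S^1$ and $\phi_s$ the angular coordinate on $T^2$. For the product, Lagrangians satisfy $\phi_t=0$ at both ends. For the Hopf surface, the condition at one end becomes $\phi_t=\phi_s$.

As $\phi_s$ goes once around its circle, the boundary condition at that end makes a full turn. Such a turn is mirror to tensoring with $\mathcal O(\pm1)$ on $\mathbb P^1$ [Ha]. We therefore read Ward's category as a family of copies of $D(\mathbb P^1)$ over a torus, with monodromy given by the line bundle that defines the Hopf surface. This reading needs no Kähler class.

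Applied to the bundle $Y$ of the introduction, it suggests that $D(Y)$ is assembled from copies of $D(S)$ over the dual curve $\mathbb C/\Lambda$, with monodromies $\otimes L_1$ and $\otimes L_2$. The fiberwise Fourier–Mukai transform of $S$ conjugates $\otimes L_k$ to translation by $\pm s_k$. A family with these translations as monodromy is the threefold $X$.

This also explains why the Hodge numbers should change. Multiplication by $c_1(L_k)$ raises cohomological degree, and kills the one-forms along the fibers of $Y$. Translation preserves degree, and leaves the one-forms on the base of $X$ intact.

## 4. Poincaré sheaves and theta groups

On $S\times_BS$, let
$$\mathcal P=\mathcal I_\Delta\otimes\mathcal O(\sigma\times_BS).$$
This sheaf is flat over the second factor. Its member over $s\in S_t$ is $\mathcal P_s=\mathfrak m_s\otimes\mathcal O_{S_t}(\sigma)$, a torsion-free sheaf of rank one and degree zero on $S_t$.

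By a theorem of Bridgeland [Br1], $\mathcal P$ is the kernel of an autoequivalence of $D(S)$ taking $\mathcal O_s$ to $\mathcal P_s$. In particular:

**Lemma 4.1.** *If $s\neq s'$, then $\operatorname{Ext}_S^*(\mathcal P_s,\mathcal P_{s'})=0$. The Kodaira–Spencer map of $\mathcal P$ extends to an algebra isomorphism $\bigwedge^*T_sS\cong\operatorname{Ext}_S^*(\mathcal P_s,\mathcal P_s)$.*

Each $\mathcal P_s$ is invariant under translation by $G_t$. If $s$ is a smooth point of $S_t$, this is the translation invariance of line bundles of degree zero. If $s$ is singular, then $\mathcal P_s$ is the direct image of $\mathcal O(-1)$ from the normalization $\mathbb P^1$, and is again invariant. We may thus imitate Mumford's definition of theta groups.

**Definition 4.2.** For $s\in S_t$, let $\mathcal G_s$ be the group of pairs consisting of $a\in G_t$ and a lift of translation by $a$ to the sheaf $\mathcal P_s$.

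Since $\mathcal P_s$ is simple, there is a central extension
$$1\to\mathbb C^*\to\mathcal G_s\to G_t\to1.$$

**Lemma 4.3.** *(a) The groups $\mathcal G_s$ form a holomorphic family of commutative groups over $S$, acting on $\mathcal P$. Its total space $\mathcal G$ is a $\mathbb C^*$-bundle over $G\times_BS$.*

*(b) The associated line bundle restricts to $\mathcal O(\sigma-a)$ on $\{a\}\times S_t$. It is trivial over $\sigma\times_BS$ and over $G\times_B\sigma$.*

*Proof.* The smooth variety $G\times_BS$ parametrizes two flat families of sheaves: the $\mathcal P_s$ and their translates. The space of homomorphisms between corresponding members has constant dimension one. As the parameter space is reduced, these spaces form a line bundle compatible with base change. The complement of its zero section is $\mathcal G$, and composition gives the group law and the action.

The commutator is a regular function on $G\times_BG\times_BS$. It equals $1$ over the smooth fibers of $\pi$, because these are compact and connected. By density it equals $1$ everywhere. This proves (a).

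The sheaf $\mathcal P$ is invertible on $G\times_BS$. A lift of translation by $a$ is determined by the isomorphism it induces from the fiber of $\mathcal P_s$ at $\sigma(t)$ to the fiber at $a$. As $s$ varies in $S_t$, these fibers form the line bundles $\mathcal O(-\sigma)$ and $\mathcal O(-a)$, respectively. This gives the first assertion of (b). The identity section trivializes $\mathcal G$ over $\sigma\times_BS$. The equality $\mathcal P|_{S\times_B\sigma}=\mathcal O_S$ trivializes it over $G\times_B\sigma$. ∎

## 5. Construction of the kernel

### 5.1. A moduli description of $Y(c)$

Let $\widetilde Y_i$ be the space of pairs $(s,\alpha)$, where $s\in S_i$ and $\alpha:\Lambda\to\mathcal G_s$ is a homomorphism lifting $\rho_i$ at $\pi(s)$. Since $\Lambda$ is free and $\mathcal G_s$ is commutative, $\widetilde Y_i$ is a holomorphic principal $\operatorname{Hom}(\Lambda,\mathbb C^*)$-bundle over $S_i$.

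Identify $(s,\alpha')\in\widetilde Y_j$ with $(s,\alpha)\in\widetilde Y_i$ whenever
$$\alpha=\alpha'\cdot\gamma|_\Lambda\tag{4}$$
for a holomorphic homomorphism $\gamma:V\to\mathcal G_s$ lifting $\exp v_{ij}$. We allow $i=j$, with $v_{ii}=0$.

Such homomorphisms $\gamma$ correspond to linear lifts of $v_{ij}$ to $\operatorname{Lie}\mathcal G_s$. They form a torsor under $V^*$, and can locally be chosen holomorphic in $s$. Since $\Lambda$ spans $V$, the $\gamma$ in (4) is unique. By (2) and the cocycle condition, (4) is an equivalence relation, and the quotient of $\bigsqcup\widetilde Y_i$ is a holomorphic principal $\hat A$-bundle $Y'\to S$.

**Proposition 5.1.** *The manifold $Y'$ is biholomorphic to $Y(c)$.*

*Proof.* We compute its Chern class. Using a partition of unity, write $v_{ij}=u_i-u_j$, where $u_i$ is a complex linear map from $V$ to the smooth sections of $\mathcal L$ over $U_i$. Set
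$$\ell_i(\lambda)=b_i(\lambda)-u_i(\lambda).$$
By (1), $\ell_j-\ell_i=h_{ij}$. Hence $a(\lambda)=\exp\ell_i(\lambda)$ is a global smooth section of $G$, additive in $\lambda$.

The lifts of $a$ to homomorphisms $\Lambda\to\mathcal G_s$ form a smooth principal $\operatorname{Hom}(\Lambda,\mathbb C^*)$-bundle over $S$. Multiplying by lifts of $\exp u_i$, as in (4), identifies its quotient by $V^*$ with $Y'$. The Chern class of $Y'$ therefore takes $\lambda$ to $c_1(N_\lambda)$, where $N_\lambda$ is the pullback of $\mathcal G$ along
$$s\mapsto\big(a(\lambda)(\pi(s)),\,s\big).$$

By Lemma 4.3(b), $c_1(N_\lambda)$ vanishes on $f$ and $\sigma$, so it lies in $M$. Over $U_i$, the homotopy $\exp(\tau\ell_i(\lambda))$, $0\le\tau\le1$, trivializes $N_\lambda$. On a smooth fiber $S_t$ over $U_{ij}$, two such trivializations differ by a map $S_t\to\mathbb C^*$. Its class in $H^1(S_t,\mathbb Z)$ is the slant product of $c_1(\mathcal G|_{G_t\times S_t})$ with the loop in $G_t$ defined by $h_{ij}(\lambda)$. By Lemma 4.3(b), this restriction of $\mathcal G$ is the Poincaré bundle up to inversion. The slant product is therefore $\pm h_{ij}(\lambda)$, with a universal sign.

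Sections of $\mathcal H$ are determined by their values on smooth fibers. Thus $c_1(N_\lambda)$, viewed in $H^1(B,\mathcal H)\cong M$, equals $\pm c(\lambda)$. We conclude that $Y'\cong Y(\pm c)$. The bundle $Y(-c)$ is $Y(c)$ with the inverted action, so the sign does not affect the manifold. ∎

From now on we write $Y=Y'$.

### 5.2. The universal sheaf

Let $(s,\alpha)\in\widetilde Y_i$ and $t=\pi(s)$. The group $\Lambda$ acts on the sheaf $\mathcal P_s\boxtimes\mathcal O_V$ over $S_t\times V$, through $\alpha$ on the first factor and by translation on the second. This covers the action defining $X_i$. The sheaf therefore descends to a sheaf $\mathcal K_{s,\alpha}$ on $X$, with support $X_t$.

**Proposition 5.2.** *There is a coherent sheaf $\mathcal K$ on $X\times Y$, flat over $Y$, whose member over the class of $(s,\alpha)$ is $\mathcal K_{s,\alpha}$.*

*Proof.* By Lemma 4.3(a), the construction works in families. It gives a coherent sheaf on $X\times\widetilde Y_i$ which is locally a pullback of $\mathcal P$, and hence is flat over $\widetilde Y_i$.

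Suppose that (4) holds. Acting by $\gamma(z)$ over each $z\in V$ gives an isomorphism of $\mathcal P_s\boxtimes\mathcal O_V$ covering the transition map (3). It intertwines the two $\Lambda$-actions, because
$$\gamma(z+\lambda)\,\alpha'(\lambda)=\alpha(\lambda)\,\gamma(z).$$
We obtain isomorphisms $\mathcal K_{s,\alpha'}\cong\mathcal K_{s,\alpha}$, holomorphic in the parameters. They satisfy the cocycle condition, since the unique $\gamma$ attached to a composite of two relations (4) is the product of the two given ones. Choosing local sections of $\bigsqcup\widetilde Y_i\to Y$ and gluing gives $\mathcal K$. ∎

## 6. The derived equivalence

We use Grauert's direct image theorem, base change, the projection formula, and relative duality [RRV] for projections between products of compact complex manifolds. The following is the criterion of Bondal–Orlov [BO] and Bridgeland [Br2]. We include a proof, following theirs, because our manifolds are not algebraic.

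**Lemma 6.1.** *Let $X$ and $Y$ be compact complex $n$-folds with trivial canonical bundles. Let $\mathcal K$ be a coherent sheaf on $X\times Y$, flat over $Y$. Suppose that*

1. *$\operatorname{Hom}(\mathcal K_y,\mathcal K_y)=\mathbb C$ for all $y$;*
2. *$\operatorname{Ext}^*(\mathcal K_y,\mathcal K_{y'})=0$ for $y\ne y'$;*
3. *the supports of the $\mathcal K_y$ cover $X$.*

*Then $\mathcal K$ is an invertible kernel.*

*Proof.* Let $\Phi:D(Y)\to D(X)$ be the transform with kernel $\mathcal K$. By duality, the transform $\Psi$ with kernel $\mathcal K^\vee[n]$ is both its left and its right adjoint. The same holds after taking the product with a parameter space. We thus have a counit map
$$\epsilon:\mathcal Q=(\Psi\times\mathrm{id}_Y)(\mathcal K)\longrightarrow\mathcal O_\Delta$$
on $Y\times Y$. Its derived restriction to $Y\times\{y\}$ is the counit $\epsilon_y:\mathcal Q_y=\Psi\mathcal K_y\to\mathcal O_y$.

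*Step 1: $\mathcal Q$ is a flat family of sheaves of finite length.* Adjunction gives
$$\operatorname{Hom}(\mathcal Q_y,\mathcal O_{y'}[i])=\operatorname{Ext}^i(\mathcal K_y,\mathcal K_{y'}).$$
Hence $\mathcal Q_y$ is supported at $y$, and its minimal free model there lies in degrees $-n,\dots,0$. Its cohomology has finite length, and the local ring has depth $n$. By the acyclicity lemma of Peskine and Szpiro, $\mathcal Q_y$ is a sheaf. It follows that $\mathcal Q$ is a sheaf supported on the diagonal and flat over the second factor.

*Step 2: $\epsilon$ is an isomorphism.* The map $\epsilon_y$ is nonzero, since it is adjoint to the identity of $\mathcal K_y$. Let $R_y$ be its kernel. By condition 1, the long exact sequence gives
$$0\to\operatorname{Hom}(R_y,\mathcal O_y)\to\operatorname{Ext}^1(\mathcal O_y,\mathcal O_y)\xrightarrow{\ \Phi\ }\operatorname{Ext}^1(\mathcal K_y,\mathcal K_y).$$
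It suffices to show that the last map, which is the Kodaira–Spencer map, is injective.

Suppose that it kills $\xi\in T_yY$. The first-order deformation of $\mathcal K_y$ along $\xi$ is then trivial, and so is that of $\mathcal Q_y$. The direct image of $\mathcal Q$ on the second factor is a vector bundle of some rank $d>0$. A local coordinate $w$ on the first factor acts on its fiber at $y'$ with the single eigenvalue $w(y')$, so its trace is the function $d\cdot w$. The trace is constant on a trivial first-order deformation. Thus $\xi(w)=0$ for every coordinate $w$, and $\xi=0$.

Therefore $R_y=0$ for all $y$, and $\epsilon$ is an isomorphism. In particular, $\Phi$ is fully faithful.

*Step 3: the other composite is the diagonal.* For $x\in X$, complete the counit to a triangle
$$\Phi\Psi\mathcal O_x\to\mathcal O_x\to C.$$
Then $\Psi C=0$. Since $\Psi$ is also a left adjoint, there are no maps from $C$ to the image of $\Phi$, and the triangle splits. As $\mathcal O_x$ is indecomposable, either $C=0$ or $\Psi\mathcal O_x=0$. The latter is impossible, because condition 3 gives a $y$ with $\operatorname{Hom}(\mathcal K_y,\mathcal O_x)\ne0$.

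The counit map of kernels on $X\times X$ is therefore an isomorphism on each $X\times\{x\}$. Hence it is an isomorphism. ∎

**Proposition 6.2.** *The sheaf of Proposition 5.2 satisfies the three conditions of Lemma 6.1.*

*Proof.* Condition 3 holds because the supports are the fibers $X_t$. Points $y,y'$ lying over different points of $B$ give sheaves with disjoint supports. We may therefore represent $y$ and $y'$ by pairs $(s,\alpha)$ and $(s',\alpha')$ in one $\widetilde Y_i$. Consider the spectral sequence
$$H^a(A,\mathcal E^b)\Rightarrow\operatorname{Ext}_X^{a+b}(\mathcal K_y,\mathcal K_{y'}),\qquad \mathcal E^b=R^bq_*R\mathcal Hom(\mathcal K_y,\mathcal K_{y'}).$$
On the cover $S_i\times V$, the two sheaves are $\mathcal P_s\boxtimes\mathcal O_V$ and $\mathcal P_{s'}\boxtimes\mathcal O_V$, and $\Lambda$ acts separately on the two factors. Hence $\mathcal E^b$ is the flat vector bundle associated with a representation of $\Lambda$ on $\operatorname{Ext}_S^b(\mathcal P_s,\mathcal P_{s'})$. If $s\ne s'$, this space vanishes by Lemma 4.1.

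Suppose next that $s=s'$ and $\alpha=\alpha'$. Then $\lambda$ acts on $\operatorname{Ext}_S^*(\mathcal P_s,\mathcal P_s)$ by the algebra automorphism induced by $\alpha(\lambda)$ and translation by $\rho_i(\lambda)$. The element $\alpha(\lambda)$ extends to a local section of $\mathcal G$ lifting $\rho_i(\lambda)$. This section lifts the translation to the whole family $\mathcal P$ near $s$, so the automorphism fixes the Kodaira–Spencer classes. These generate the algebra, by Lemma 4.1. The representation is therefore trivial, and
$$\operatorname{Hom}(\mathcal K_y,\mathcal K_y)=H^0(A,\mathcal O_A)=\mathbb C.$$

Finally, suppose that $s=s'$ and $\alpha'=\chi\alpha$, with $\chi\in\operatorname{Hom}(\Lambda,\mathbb C^*)$. By the preceding case, $\mathcal E^b$ is a sum of copies of the flat line bundle defined by $\chi$. If $y\neq y'$, the class of $\chi$ in $\operatorname{Pic}^0(A)$ is nonzero. A nontrivial line bundle in $\operatorname{Pic}^0(A)$ has no cohomology, so all the Ext groups vanish. ∎

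*Proof of Theorem 1.1.* The given bundle is $Y(c)$ for an admissible $c$. By Propositions 2.2 and 2.3, both $Y(c)$ and $X(c)$ have dimension $r+2$ and trivial canonical bundle. Now apply Propositions 5.1, 5.2 and 6.2, and Lemma 6.1. ∎

## 7. Hodge and Betti numbers

### 7.1. Invariants

The following is well known for projective manifolds [H1, Chapters 5 and 6]. We identify the analytic results that enter its proof.

**Proposition 7.1.** *Derived equivalent compact complex $n$-folds have the same sums*
$$\sum_{p-q=k}h^{p,q}\quad(k\in\mathbb Z),\qquad\sum b_{2k},\qquad\sum b_{2k+1}.$$

*Proof.* Conjugation by an invertible kernel $\mathcal K$ gives an equivalence $D(X\times X)\simeq D(Y\times Y)$ preserving $\mathcal O_\Delta$. The two adjoint kernels $\mathcal K^\vee\otimes K_X[n]$ and $\mathcal K^\vee\otimes K_Y[n]$ are both inverse to $\mathcal K$, hence isomorphic. The equivalence therefore takes $\Delta_*K_X$ to $\Delta_*K_Y$. The Hochschild–Kostant–Rosenberg decomposition $L\Delta^*\mathcal O_\Delta\cong\bigoplus\Omega^p[p]$ holds for complex manifolds [BF], and gives
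$$\operatorname{Ext}^i(\mathcal O_\Delta,\Delta_*K_X)\cong\bigoplus_{p-q=n-i}H^q(X,\Omega^p_X).$$
This proves the first assertion.

Objects of $D(X)$ have multiplicative Chern characters, which satisfy Grothendieck–Riemann–Roch for holomorphic maps of compact complex manifolds [BSW]. Thus the even class $\operatorname{ch}(\mathcal K)\sqrt{\operatorname{td}(X\times Y)}$ defines a transform on complex cohomology which is compatible with convolution. This transform is invertible and preserves parity. ∎

Write $P_X=\sum h^{p,q}(X)x^py^q$, and set
$$D_1=(1-xy)(x-xy^2),\qquad D_2=(1-xy)(y+y^2-x^2-x^2y).$$

**Corollary 7.2.** *Let $X$ and $Y$ be derived equivalent threefolds with trivial canonical bundles. Put $a=h^{1,0}(X)-h^{1,0}(Y)$ and $b=h^{0,1}(X)-h^{0,1}(Y)$. Then*
$$P_X-P_Y=aD_1+bD_2.$$

*Proof.* By Serre duality, the sums in Proposition 7.1 for $k=0,1,2,3$ are
$$2+2h^{1,1},\qquad h^{1,0}+h^{0,1}+h^{2,1},\qquad h^{2,0}+h^{0,2},\qquad h^{3,0}.$$
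Triviality of the canonical bundle also gives $h^{0,2}=h^{0,1}$. The differences in $h^{1,1}$, $h^{2,1}$, $h^{0,2}$, $h^{2,0}$ and $h^{3,0}$ are therefore $0$, $-a-b$, $b$, $-b$ and $0$. Serre duality determines the rest. ∎

### 7.2. Two pairs of threefolds

Write the K3 lattice as $U\oplus M$, where $U$ is the hyperbolic plane and $M=U^2\oplus E_8(-1)^2$. We use the following consequence of the surjectivity of the period map and the lattice description of elliptic fibrations [H2, Chapters 7, 11 and 14]. Every $\Omega\in M\otimes\mathbb C$ with $\Omega^2=0$ and $\Omega\cdot\bar\Omega>0$ is the period of a marked elliptic K3 surface with a section, such that $U=\langle f,\sigma\rangle$. Its fibers are integral if $M\cap\Omega^\perp$ contains no class of square $-2$.

Let $e_k,e_k'$, for $k=1,2$, be standard bases of the two hyperbolic planes in $M$. Set
$$c_k=e_k-2e_k',\qquad N=\langle c_1,c_2\rangle.$$
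Then $c_k\cdot e_l'=\delta_{kl}$. The lattice $N$ is primitive and negative definite, and all its squares are divisible by $4$.

In both examples, $\Lambda\subset\mathbb C$ has a basis $\lambda_1,\lambda_2$, and $c(\lambda_k)=c_k$. By Proposition 2.2, $Y(c)$ is simply connected. The class $\omega$ is a nonzero element of $N\otimes\mathbb C$, so $\omega\cdot\bar\omega<0$. This forces $\omega^{1,1}\ne0$, and hence $h^{1,0}(Y(c))=0$.

**Example 7.3.** Take $\Omega$ very general among the periods orthogonal to $N$. Then $M\cap\Omega^\perp=N$, so the fibers are integral. For any $\Lambda$, the class $c$ is admissible and $\omega^{2,0}=0$. Thus $h^{0,1}(Y)=1$. By Proposition 2.3 and Corollary 7.2,
$$P_X-P_Y=D_1.$$
This is a pair of the kind described in the introduction.

**Example 7.4.** Take $\Omega$ very general among all periods in $M\otimes\mathbb C$. Then $M\cap\Omega^\perp=0$, and the numbers $\lambda_k=c_k\cdot\Omega$ are linearly independent over $\mathbb R$. Let them generate $\Lambda$.

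Pairing with $\Omega$ identifies $H^2(S,\mathcal O_S)$ with $\mathbb C$, and under this identification $c(\lambda)^{0,2}=\lambda$. Hence $c$ is admissible and $\omega^{2,0}\ne0$. Thus $h^{0,1}(Y)=0$, and
$$P_X-P_Y=D_1+D_2.$$

*Proof of Theorem 1.2.* Take Example 7.4. Only $b_2$ and $b_3$ remain to be computed. Since $c_1$ and $c_2$ are independent, the Leray spectral sequence gives $b_2(Y)=22-2=20$. As $Y$ has Euler characteristic zero, $b_3(Y)=42$. We have $b_1(X)=2$, so Proposition 7.1 and Poincaré duality give $b_2(X)=20$ and $b_3(X)=38$. ∎

### 7.3. Arbitrary dimension

*Proof of Theorem 1.3.* The case of curves is immediate from Proposition 7.1. For surfaces, that proposition determines the Betti numbers, as well as $h^{2,0}$, $h^{1,1}$ and $h^{1,0}+h^{0,1}$. Since $h^{0,1}-h^{1,0}\in\{0,1\}$ on every compact complex surface [BHPV, IV.2], it determines all the Hodge numbers. In every dimension, it also gives the invariance of the quantities listed in the theorem.

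It remains to prove the converses for $n\ge3$. Put $m=n-3$, and let $C_g$ be a curve of genus $g$. If $X$ and $Y$ are derived equivalent, then so are $X\times C_g^m$ and $Y\times C_g^m$.

(a) For $n=3$, every monomial not listed in the theorem occurs in $D_1$ or $D_1+D_2$. Suppose then that $m\ge1$. As $g$ varies, the Hodge polynomials of $C_g^m$ span the same space as
$$R_j=(x+y)^j(1+xy)^{m-j},\qquad0\le j\le m.$$
By Examples 7.3 and 7.4, if $h^{p,q}$ is a derived invariant, then $x^py^q$ occurs in none of the polynomials $D_1R_j$ and $D_2R_j$.

By Serre duality we may assume that $k=p+q\le n$. The following table lists some of the homogeneous parts of degree $k$.

| Degree | Polynomial | Part of degree $k$ |
|---|---|---|
| $1\le k\le n-2$ | $D_1R_{k-1}$ | $x(x+y)^{k-1}$ |
| $1\le k\le n-2$ | $D_2R_{k-1}$ | $y(x+y)^{k-1}$ |
| $k=n-1$ | $D_1R_{m-1}$ | $-xy^2(x+y)^{m-1}$ |
| $k=n-1$ | $D_2R_{m-1}$ | $-x^2y(x+y)^{m-1}$ |
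| $k=n-1$ | $D_2R_m$ | $(y^2-x^2)(x+y)^m$ |
| $k=n$ | $D_1R_m$ | $-xy(x+y)^{m+1}$ |

Every monomial of degree at most $n$ occurs here, except $1$, $x^n$ and $y^n$. This proves (a).

(b) The vectors $(b_0,\dots,b_{2n})$ satisfying Poincaré duality form a space of dimension $n+1$. The three invariants in the statement vanish together on a subspace $W$ of dimension $n-2$.

The Poincaré polynomials of the threefolds in Theorem 1.2 differ by $2t(1-t^2)^2$. Taking products with the $C_g^m$, the resulting differences span a space containing
$$t^{j+1}(1-t^2)^2(1+t^2)^{m-j},\qquad0\le j\le m.$$
These $n-2$ polynomials lie in $W$. They have distinct orders of vanishing at $t=0$, so they span $W$. An invariant linear combination must therefore vanish on $W$, and hence is a combination of the three stated invariants. ∎

## References

[A] M. Abouzaid, *Family Floer cohomology and mirror symmetry*, Proceedings of the ICM (2014), arXiv:1404.2659.

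[AB] N. Addington and D. Bragg, *Hodge numbers are not derived invariants in positive characteristic*, with an appendix by A. Petrov, Math. Ann. 387 (2023).

[B] O. Ben-Bassat, *Twisting derived equivalences*, Trans. Amer. Math. Soc. 361 (2009).

[BF] R.-O. Buchweitz and H. Flenner, *The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah–Chern character*, Adv. Math. 217 (2008).

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

[BHT] V. Brînzănescu, A. Halanay and G. Trautmann, *Vector bundles on non-Kaehler elliptic principal bundles*, Ann. Inst. Fourier 63 (2013).

[BO] A. Bondal and D. Orlov, *Semiorthogonal decomposition for algebraic varieties*, arXiv:alg-geom/9506012.

[Br1] T. Bridgeland, *Fourier–Mukai transforms for elliptic surfaces*, J. Reine Angew. Math. 498 (1998).

[Br2] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

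[BSW] J.-M. Bismut, S. Shen and Z. Wei, *Coherent sheaves, superconnections, and Riemann–Roch–Grothendieck*, Birkhäuser, 2023.

[DP] R. Donagi and T. Pantev, *Torus fibrations, gerbes, and duality*, Mem. Amer. Math. Soc. 193 (2008).

[DR] P. Deligne and M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349, Springer, 1973.

[FY] J.-X. Fu and S.-T. Yau, *The theory of superstring with flux on non-Kähler manifolds and the complex Monge–Ampère equation*, J. Differential Geom. 78 (2008).

[GP] E. Goldstein and S. Prokushkin, *Geometric model for complex non-Kähler manifolds with SU(3) structure*, Comm. Math. Phys. 251 (2004).

[H1] D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.

[H2] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[Ha] A. Hanlon, *Monodromy of monomially admissible Fukaya–Seidel categories mirror to toric varieties*, Adv. Math. 350 (2019).

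[Hö] T. Höfer, *Remarks on torus principal bundles*, J. Math. Kyoto Univ. 33 (1993).

[O] D. Orlov, *Derived categories of coherent sheaves and motives*, Russian Math. Surveys 60 (2005).

[PS] M. Popa and C. Schnell, *Derived invariance of the number of holomorphic 1-forms and vector fields*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[RRV] J.-P. Ramis, G. Ruget and J.-L. Verdier, *Dualité relative en géométrie analytique complexe*, Invent. Math. 13 (1971).

[S] C. Schnell, *The fundamental group is not a derived invariant*, in *Derived categories in algebraic geometry*, European Mathematical Society, 2012.

[W] A. Ward, *Homological mirror symmetry for elliptic Hopf surfaces*, arXiv:2101.11546.
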